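\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[te]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A short construction of finitely generated\\ simple sharply 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
André and Guirardel proved that some infinite sharply 2-transitive group is 2-generated, is simple, has property (T) and has exactly four conjugacy classes. We give a shorter proof, in which sharp 2-transitivity is inherited directly from the affine group of $\Q$.
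\end{abstract}

\section{Introduction}

Let $G$ be a group acting on a set with at least two points. The action, and by extension the group, is \emph{sharply 2-transitive} when $G$ permutes the ordered pairs of distinct points freely and transitively. The model is the affine group $K^*\ltimes K$ of a field or near-field $K$. Groups of this form are called \emph{split}.

Zassenhaus showed that all finite examples are split \cite{Zas}. Non-split examples were found by Rips, Segev and Tent \cite{RST}, then in characteristic 0 by Rips and Tent \cite{RT}, and simple ones by André and Tent \cite{AT}. The first infinite finitely generated examples are due to André and Guirardel \cite{AG}; see \cite{Ten} for a survey that includes later work. The purpose of this note is to reprove their two main results, Theorems 1.1 and 1.4 of \cite{AG}.

\begin{te}[André--Guirardel]\label{main1}
Some infinite sharply 2-transitive group of characteristic 0 is 2-generated, is simple and has Kazhdan's property (T).
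\end{te}

Being simple, such a group is not split. In characteristic 0 there are always at least four conjugacy classes (Subsection \ref{sec_char}), and this bound is attained.

\begin{te}[André--Guirardel]\label{main2}
The group in Theorem \ref{main1} can be chosen with exactly four conjugacy classes.
\end{te}

The proof in \cite{AG} sorts pairs of involutions into two types and elements into three. This defines two classes of groups $\mathcal C$ and $\mathcal C'$, and a notion of embedding that preserves maximality. These conditions are then followed through three kinds of HNN extensions, increasing unions and small cancellation quotients, and simplicity takes a further construction.

We need none of these notions. The only condition on involutions that we carry along is that finite subgroups have order at most 2. Sharp 2-transitivity is checked once, at the end, from the following observation. If $u\neq v$ are involutions and $c$ commutes with both, then $\grp{u,v,c}$ normalizes the infinite cyclic group $\grp{uv}$. If all such subgroups can be conjugated into the affine group of $\Q$, both transitivity and sharpness follow. Theorem \ref{main1} thus comes from one embedding theorem (Theorem \ref{embed}) applied to this affine group. For Theorem \ref{main2} we apply it instead to a group built in Section \ref{sec_countable}.

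Several ideas are borrowed. The plan of the embedding theorem, which alternates HNN extensions with quotients and passes to the limit, is Osin's \cite[Section 2]{Osi10} and is also followed in \cite{AG}. HNN extensions over dihedral groups come from \cite{RT,AT}, and an amalgam over the centralizer of an involution appears in \cite{AG}. To exclude Klein four-groups, \cite{AG} uses a strengthened form of Osin's small cancellation theorem. We use Dehn filling instead, for which the required control of finite subgroups is in print, and we prove the quotient step from it (Proposition \ref{absorb}). Building quotients by filling a peripheral free subgroup is a known technique; see for instance \cite{AMO,FS}.

\section{Involutions and conjugacy classes}

\subsection{Characteristic, and a lower bound}\label{sec_char}

A sharply 2-transitive action has \emph{characteristic 0} if involutions fix points and the product of two distinct involutions always has infinite order. Whenever involutions fix points, the action is isomorphic to the action of the group on its involutions by conjugation \cite{Ker}. The following argument, taken from \cite[Section 2]{AG}, therefore shows that the number four is optimal.

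\begin{lem}\label{lower}
If $G$ has at least four involutions and acts sharply 2-transitively on them, then $G$ has at least four conjugacy classes.
\end{lem}

\begin{proof}
Let $u\ne v$ be involutions. They do not commute, since $u$ cannot fix two points, so $uv$ has order greater than 2. Suppose that $uv$ fixes an involution $w$, so that $uwu=vwv=:w'$. If $w'=w$, then $u=w=v$. If not, $u$ and $v$ both swap $w$ and $w'$, and again $u=v$. Hence $uv$ has no fixed point. The stabilizer of $u$ has at least three elements and only one involution, so it contains an element $z$ of order greater than 2. No two of $1,u,uv,z$ are conjugate.
\end{proof}

\subsection{A criterion for sharp 2-transitivity}

Let $A$ be the group of maps $x\mapsto \lambda x+\mu$ with $\lambda\in\Q^*$ and $\mu\in\Q$. We identify $\Q^*$ with the stabilizer of $0$, and we write $i$ for $x\mapsto -x$ and $\tau$ for $x\mapsto x+1$. The involutions of $A$ are the point reflections, so $A$ acts sharply 2-transitively on them. Every element of $A$ is conjugate to $\tau$ or into $\Q^*$. The subgroup $\Q^*$ is \emph{malnormal}: it meets $a\Q^*a^{-1}$ trivially for all $a\in A\setminus\Q^*$.

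\begin{de}
A group has \emph{small torsion} if its finite subgroups have order at most 2. A group is \emph{narrow} if it is finitely generated and has an infinite cyclic normal subgroup.
\end{de}

The group $A$ has small torsion. This property passes to amalgams and HNN extensions, because a finite group acting on a tree without inversions fixes a vertex. We also record a standard fact.

\begin{lem}\label{vc}
An infinite virtually cyclic group with small torsion is isomorphic to $\Z$, $D_\infty$ or $\Z\times\Z/2\Z$. In particular it embeds in $A$.
\end{lem}

\begin{proof}
Such a group maps onto $\Z$ or $D_\infty$ with finite kernel. If the kernel is non-trivial, it is central of order 2 and the quotient is torsion-free, which gives $\Z\times\Z/2\Z$. In $A$ the three groups occur as $\grp\tau$, $\grp{\tau,i}$ and $\grp{x\mapsto 2x,\ i}$.
\end{proof}

\begin{lem}\label{criterion}
Let $G\supset A$ be a group with small torsion, and let $Z\supset\Q^*$ be a subgroup of $G$ whose only involution is $i$. Assume that every narrow subgroup of $G$ is conjugate into $A$ or $Z$.
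\begin{enumerate}
\item The action of $G$ on its involutions is sharply 2-transitive of characteristic 0.
\item If $\tau$ normally generates $G$, then $G$ is simple.
\item If $Z$ has three conjugacy classes, then $G$ has exactly four.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u\neq v$ be involutions, and let $c$ commute with both. The dihedral group $\grp{u,v}$ has more than two elements, so $uv$ has infinite order and $\grp{u,v,c}$ is narrow. As it contains two involutions, it is conjugate into $A$. Hence $c=1$, and $(u,v)$ is conjugate to $(i,i\tau)$.

(2) Let $g\ne1$ lie in a normal subgroup $N$. By (1) there is an involution $u$ with $gug^{-1}\neq u$. Then $N$ contains $u\cdot gug^{-1}$, which is conjugate to $\tau$.

(3) Involutions are conjugate to $i$, and elements of infinite order are conjugate into $A$ or $Z$. So every element is conjugate to $\tau$ or into $Z$, and there are at most four classes. Lemma \ref{lower} gives equality.
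\end{proof}

\section{A countable group with four conjugacy classes}\label{sec_countable}

This section is needed only for Theorem \ref{main2}.

First, there is a countable group $Z\supset\Q^*$ in which $i$ is central and all elements other than $1$ and $i$ have infinite order and are conjugate. This is the classical argument of \cite{HNN}. In a group whose only non-trivial torsion element is $i$, any two elements $g,h$ of infinite order give isomorphic subgroups $\grp g\times\grp i$ and $\grp h\times\grp i$. The HNN extension with relations $tgt^{-1}=h$ and $tit^{-1}=i$ again has $i$ as its only non-trivial torsion element. Starting from $\Q^*$, add such a stable letter for every pair $(g,h)$, repeat, and take the union.

\begin{te}\label{countable}
The amalgam $A*_{\Q^*}Z$ embeds in a countable group $P$ with small torsion in which every narrow subgroup is conjugate into $A$ or $Z$.
\end{te}

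\begin{proof}
We build countable groups $B_0\subset B_1\subset\cdots$ with small torsion, where $B_0=A*_{\Q^*}Z$ and $B_{n+1}$ is a multiple HNN extension of $B_n$. The Bass--Serre tree $T_n$ of $B_n$ will have the following property:
\begin{equation}\label{acyl}
\text{no element of infinite order fixes a segment of length 3 pointwise.}
\end{equation}
This holds for $T_0$ because $\Q^*$ is malnormal in $A$.

Suppose that $B_n$ has been built. Let $\ell\subset T_n$ be the axis of a hyperbolic element, and let $E_\ell$ be its setwise stabilizer. By \eqref{acyl} and small torsion, $E_\ell$ acts on $\ell$ with finite kernel. So $E_\ell$ is virtually cyclic, and its elements of infinite order are hyperbolic with axis $\ell$. Lemma \ref{vc} provides an embedding $\varphi_\ell:E_\ell\to A$. Letting $\ell$ run over one axis from each $B_n$-orbit, set
\[B_{n+1}=\grp{B_n,\ t_\ell \mid t_\ell\, e\, t_\ell^{-1}=\varphi_\ell(e)\ \text{ for } e\in E_\ell}.\]

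We check \eqref{acyl} for $T_{n+1}$. At the vertex with stabilizer $B_n$ there are two kinds of edges. Those of the first kind correspond equivariantly to the axes in $T_n$. Those of the second kind have stabilizers conjugate into $A$, hence elliptic in $T_n$. An element of infinite order that fixes an edge of the first kind is hyperbolic in $T_n$ and determines that axis, so it fixes no other edge at this vertex. Every edge of $T_{n+1}$ is of the first kind at one of its ends. Applying this to the middle edge of a segment of length 3 proves \eqref{acyl}.

Let $P=\bigcup B_n$. A narrow subgroup $M$ lies in some $B_n$, and we argue by induction on $n$. Let $\grp m$ be an infinite cyclic normal subgroup of $M$. If $m$ is hyperbolic in $T_n$, then $M$ preserves its axis, so $M$ is conjugate into $A$ in $B_{n+1}$. If $m$ is elliptic, its fixed subtree is $M$-invariant and, by \eqref{acyl}, bounded. Then $M$ fixes a vertex, so it is conjugate into $B_{n-1}$, or into $A$ or $Z$ when $n=0$.
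\end{proof}

\section{Passing to a finitely generated group}

\subsection{Background on relatively hyperbolic groups}

In this subsection $G$ is finitely generated, and $\calR$ is a finite, possibly empty, collection of finitely generated subgroups. Write $|\cdot|$ for word length with respect to a finite generating set of $G$ together with all members of $\calR$. A finitely generated subgroup is \emph{undistorted} if its own word length is bounded above by an affine function of $|\cdot|$. We use the following published results.

\begin{enumerate}[label=(R\arabic*)]
\item\label{Rmal} If $G$ is hyperbolic relative to $\calR$, then $R\cap xRx^{-1}$ is finite for $R\in\calR$ and $x\notin R$ \cite[Proposition 2.36]{Osi06a}.

\item\label{Radd} Let $Q\subset G$ be free of finite rank. Then $G$ is hyperbolic relative to $\calR\cup\{Q\}$ if and only if $G$ is hyperbolic relative to $\calR$ and $Q$ is malnormal and undistorted \cite[Theorem 2.40]{Osi06a}, \cite[Theorem 1.5]{Osi06b}.

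\item\label{Relem} Let $G$ be hyperbolic relative to $\calR$, and let $g$ be an element of infinite order that is not conjugate into a member of $\calR$. Then $g$ lies in a virtually cyclic subgroup $E(g)$ such that $G$ is hyperbolic relative to $\calR\cup\{E(g)\}$ \cite[Theorem 4.3, Corollary 1.7]{Osi06b}.

\item\label{Rcomb} Let $G$ be hyperbolic relative to $\calR\cup\{E\}$. If $E'\supset E$ is finitely generated, then $G*_EE'$ is hyperbolic relative to $\calR\cup\{E'\}$. An HNN extension of $G$ along an embedding of $E$ into a member of $\calR$ is hyperbolic relative to $\calR$. See \cite[Theorem 0.1]{Dah} and \cite[Theorem 2.5]{Osi10}; the case $E=1$ covers $G*\Z$.

\item\label{Rfill} (Dehn filling.) Let $G$ be hyperbolic relative to $\{R,Q\}$. There is a finite set $S\subset Q\setminus\{1\}$ such that the following holds for all $N\lhd Q$ disjoint from $S$. The groups $R$ and $Q/N$ embed in $\bar G=G/\ncl N$, which is hyperbolic relative to them \cite[Theorem 1.1]{Osi07}. Each finite subgroup of $\bar G$ is conjugate into $R$ or $Q/N$, or is isomorphic to a subgroup of $G$ \cite[Theorem 4.1]{GM}.

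\item\label{Rkap} In a torsion-free hyperbolic group $\Gamma$, every non-cyclic subgroup contains a free group of rank 2 that is malnormal and undistorted in $\Gamma$ \cite[Theorem C]{Kap}.

\item\label{Rbau} If $L$ is a non-abelian free group and $S\subset L*\grp t$ is a finite set of non-trivial elements, then some retraction $L*\grp t\to L$ kills no element of $S$. (By Baumslag's lemma \cite{Bau}, one can send $t$ to a high power of an element of $L$ that commutes with none of the non-trivial $L$-syllables occurring in $S$.)
\end{enumerate}

\subsection{The embedding theorem}

\begin{te}\label{embed}
Let $P$ be a countable group with small torsion that contains $D_\infty$ and $\Z\times\Z/2\Z$, and let $\tau\in P$ have infinite order. Then $P$ embeds in a 2-generated group $G$ with property (T) such that:
\begin{enumerate}
\item $G$ has small torsion;
\item the normalizer of every infinite cyclic subgroup of $G$ is conjugate into $P$;
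\item $\tau$ normally generates $G$.
\end{enumerate}
\end{te}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For Theorem \ref{main1}, take $P=A$ and $Z=\Q^*$. For Theorem \ref{main2}, take $P$ and $Z$ from Section \ref{sec_countable}. Let $G$ be given by Theorem \ref{embed}, with $\tau$ the translation $x\mapsto x+1$. By (2), every narrow subgroup of $G$ is conjugate into $P$, hence into $A$ or $Z$. Lemma \ref{criterion} now gives all the remaining assertions.
\end{proof}

Theorem \ref{embed} is obtained by iterating two operations on triples of the following kind.

\begin{de}
A triple $(G,R,F)$ of finitely generated groups is \emph{admissible} if $G$ has small torsion, $G$ is hyperbolic relative to $\{R,F\}$, $R$ is infinite, and $F$ is free of rank 2.
\end{de}

\begin{prop}\label{glue}
Let $(G,R,F)$ be admissible, where $R$ contains $D_\infty$ and $\Z\times\Z/2\Z$, and let $g\in G$ have infinite order. There is an admissible triple $(G',R,F')$ with $G\subset G'$ and $F'\subset F$ such that $g$ is conjugate into $R$ in $G'$.
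\end{prop}

\begin{prop}\label{absorb}
Let $(G,R,F)$ be admissible. There are an admissible triple $(\bar G,R,\bar F)$ and a homomorphism $G\to\bar G$ that is the identity on $R$ and maps $F$ onto $\bar G$.
\end{prop}

We postpone their proofs and derive the theorem.

\begin{proof}[Proof of Theorem \ref{embed}]
Write $P$ as an increasing union of finitely generated subgroups $P_n$, where $P_0=\grp\tau$ and $P_1$ contains $D_\infty$ and $\Z\times\Z/2\Z$. Let $\Gamma=\{\gamma_0,\gamma_1,\dots\}$ be an infinite torsion-free hyperbolic group with property (T), such as a torsion-free uniform lattice in $\mathrm{Sp}(2,1)$.

By \ref{Rkap}, $\Gamma$ has malnormal undistorted free subgroups of rank 2, say $L=\grp{a,b}$ and $F_0\subset[L,L]$. Since $L$ is malnormal and $a\notin[L,L]$, the element $a$ is not conjugate into $F_0$, and its centralizer is $\grp a$. By \ref{Radd} and \ref{Relem}, $\Gamma$ is hyperbolic relative to $\{E(a),F_0\}$. The group $E(a)$ is torsion-free, hence cyclic, so it equals $\grp a$. Put $G_0=\Gamma$ and identify $a$ with $\tau$. Then $(G_0,P_0,F_0)$ is admissible.

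Suppose that $(G_n,P_n,F_n)$ is admissible, with $G_n$ a quotient of $\Gamma$. By \ref{Rcomb}, the triple $(G_n*_{P_n}P_{n+1},\,P_{n+1},\,F_n)$ is admissible. If the image of $\gamma_n$ has infinite order, use Proposition \ref{glue} to conjugate it into $P_{n+1}$. In either case, apply Proposition \ref{absorb} next. We obtain an admissible triple $(G_{n+1},P_{n+1},F_{n+1})$ and a homomorphism $G_n\to G_{n+1}$ that extends the inclusion $P_n\subset P_{n+1}$ and maps $F_n$ onto $G_{n+1}$.

Let $G$ be the direct limit of the groups $G_n$. It contains $P$. As a quotient of $\Gamma$ it has property (T), and as a quotient of $F_0$ it is 2-generated. Since $F_0\subset[L,L]\subset\ncl a$, assertion (3) holds. The multiplication table of a finite subgroup of $G$ lifts to some $G_n$, which proves (1).

For (2), let $g\in G$ have infinite order. It is the image of some $\gamma_n$, so after conjugation we may assume that $g\in P$. If $x$ normalizes $\grp g$, then for large $m$ we have $g\in P_m$, and the relation $xgx^{-1}=g^{\pm1}$ holds in $G_m$ for a lift of $x$. By \ref{Rmal} this lift lies in $P_m$, so $x\in P$.
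\end{proof}

\begin{rk}
Theorem \ref{embed} also applies to any countable sharply 2-transitive group $P$ of characteristic 0 whose elements have order $1$, $2$ or $\infty$. The proof of Lemma \ref{criterion}(1), with $P$ in place of $A$, shows that $G$ is sharply 2-transitive, and every element of $G$ is conjugate into $P$. This recovers the embedding theorem of \cite[Section 5]{AG}.
\end{rk}

\subsection{The two operations}

Both proofs begin by making $F$ smaller.

\begin{lem}\label{shrink}
If $(G,R,F)$ is admissible and $N\subset F$ is non-cyclic, then $(G,R,H)$ is admissible for some $H\subset N$.
\end{lem}

\begin{proof}
Apply \ref{Rkap} to $N\subset F$. Being malnormal and undistorted is a transitive relation, so \ref{Radd} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
We may assume that $g$ is not conjugate into $R$. We can also arrange that it is not conjugate into $F$. Indeed, if a conjugate $g'$ of $g$ lies in $F$, choose a normal subgroup $N$ of finite index in $F$ that avoids $g'$. By malnormality of $F$, no conjugate of $g$ lies in $N$, and we replace $F$ by the subgroup of $N$ given by Lemma \ref{shrink}.

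By \ref{Relem}, $G$ is now hyperbolic relative to $\{R,F,E(g)\}$. By Lemma \ref{vc}, $E(g)$ embeds in $R$. The corresponding HNN extension $G'$ has small torsion, and it is hyperbolic relative to $\{R,F\}$ by \ref{Rcomb}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorb}]
Fix $g\in G$. It suffices to find an admissible triple $(\bar G,R,\bar F)$ and an epimorphism $G\to\bar G$, equal to the identity on $R$, such that the image of $F$ contains both $\bar F$ and the image of $g$. Indeed, we can then treat the members of a finite generating set of $G$ one after another. We may assume that $g\notin F$.

Let $h$ be an element of a basis of $F$, and use Lemma \ref{shrink} to choose $H\subset[F,F]$ with $(G,R,H)$ admissible. By \ref{Radd} and \ref{Rcomb}, the group $G'=G*\grp t$ is hyperbolic relative to $R$. Put
\[t_j=g^j\,t\,h^j\quad(j=0,1),\qquad Q=\grp{H,t_0,t_1}.\]
We will show that $Q$ can be made peripheral, and then fill it so that it collapses onto $H$.

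\medskip\noindent\emph{Step 1: $Q$ is free and undistorted.}
Take a reduced word
\[q=f_0\,t_{j_1}^{\varepsilon_1}f_1\cdots t_{j_n}^{\varepsilon_n}f_n\qquad(f_m\in H,\ \varepsilon_m=\pm1)\]
in the abstract free product $H*\grp{t_0}*\grp{t_1}$. In $G'$ it expands to $y_0t^{\varepsilon_1}y_1\cdots t^{\varepsilon_n}y_n$, where $y_m$ is $f_m$ multiplied on each side by one of $1,g^{\pm1},h^{\pm1}$. Between $t^{-1}$ and $t$ we find an element $g^{-j}f_mg^k$, and between $t$ and $t^{-1}$ an element $h^jf_mh^{-k}$. These are non-trivial: if $j=k$ then $f_m\neq1$, and if $j\ne k$ we use $g,h\notin H$. So no letter $t$ cancels. It follows that $Q=H*\grp{t_0}*\grp{t_1}$, that $Q\cap G=H$, and that $|q|=n+\sum|y_m|$, where $G'$ is generated by $t$ and the generators of $G$.

Since $H$ is undistorted in $G$, there is a constant $C$ such that $f_m$ has length at most $C(|y_m|+1)$ in $H$. Hence $q$ has length at most $(C+1)|q|+C$ in $Q$.

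\medskip\noindent\emph{Step 2: $Q$ is malnormal.}
Let $T$ be the Bass--Serre tree of $G'$, with vertex set $G'/G$ and one edge $[y]$ from $yG$ to $ytG$ for each $y\in G'$. Give $[y]$ the \emph{colour} $j\in\{0,1\}$ if $y\in Qg^j$, or equivalently $yt\in Qh^{-j}$. Since $[g^j]$ joins $G$ to $t_jG$, the coloured edges form a $Q$-invariant subtree, and $Q$ is transitive on its vertices.

Suppose that $q\neq1$ and $q'=xqx^{-1}$ both lie in $Q$, with $x\notin Q$. If $q$ is elliptic, then after conjugating $q$ and $q'$ within $Q$ we may assume that both lie in $Q\cap G=H$. Edge stabilizers are trivial, so $G$ is the only vertex that they fix. Thus $x\in G$, which contradicts the malnormality of $H$ in $G$.

So $q$ is hyperbolic, and $x$ maps its axis to that of $q'$. Both axes consist of coloured edges. An element that takes an edge to one of the same colour belongs to $Q$, so $x$ changes the colour of every edge of the axis of $q$. Let $[y]$ be such an edge, of colour $j$. The other edge of the axis at the vertex $ytG$, of colour $k$ say, is either $[ytz]$ with $z\in G$, or $[ytzt^{-1}]$ with $z\in G\setminus\{1\}$. Since $Q\cap G=H$, we have
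\[z\in h^jHg^k\ \text{ in the first case},\qquad z\in h^jHh^{-k}\ \text{ in the second}.\]
Translating by $x$ leaves $z$ unchanged, so the same holds with $(1-j,1-k)$ in place of $(j,k)$. In the first case $z\in F\cap Fg$, contrary to $g\notin F$. In the second, the exponent sum of $h$ in $z\in F$ equals both $j-k$ and $k-j$. So $j=k$ and $z\in H\cap hHh^{-1}=\{1\}$, again a contradiction.

\medskip\noindent\emph{Step 3: filling.}
By \ref{Radd}, $G'$ is hyperbolic relative to $\{R,Q\}$. Let $S$ be the finite set given by \ref{Rfill}. Two applications of \ref{Rbau} give a retraction $\rho:Q\to H$ whose kernel $N$ avoids $S$. Put $\bar G=G'/\ncl N$. The subgroup $Q/N$ is the isomorphic image of $H$, and $G'$ has small torsion, so $(\bar G,R,H)$ is admissible by \ref{Rfill}. In $\bar G$ we have
\[t=\rho(t_0)\qquad\text{and}\qquad g=\rho(t_1)\,h^{-1}\rho(t_0)^{-1}.\]
The first equation shows that $G\to\bar G$ is onto, and the second that $g$ lies in the image of $F$.
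\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{AMO07}

\bibitem[AG24]{AG} S.~André and V.~Guirardel. Finitely generated simple sharply 2-transitive groups. \emph{Compos. Math.} 160 (2024), 1941--1957. Numbering follows the December 2022 preprint, arXiv:2212.06020.

\bibitem[AMO07]{AMO} G.~Arzhantseva, A.~Minasyan and D.~Osin. The SQ-universality and residual properties of relatively hyperbolic groups. \emph{J. Algebra} 315 (2007), 165--177.

\bibitem[AT23]{AT} S.~André and K.~Tent. Simple sharply 2-transitive groups. \emph{Trans. Amer. Math. Soc.} 376 (2023), 3965--3993.

\bibitem[Bau62]{Bau} G.~Baumslag. On generalised free products. \emph{Math. Z.} 78 (1962), 423--438.

\bibitem[Dah03]{Dah} F.~Dahmani. Combination of convergence groups. \emph{Geom. Topol.} 7 (2003), 933--963.

\bibitem[FS25]{FS} F.~Fournier-Facio and B.~Sun. Dimensions of finitely generated simple groups and their subgroups. arXiv:2503.01987.

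\bibitem[GM18]{GM} D.~Groves and J.~F.~Manning. Dehn fillings and elementary splittings. \emph{Trans. Amer. Math. Soc.} 370 (2018), 3017--3051.

\bibitem[HNN49]{HNN} G.~Higman, B.~H.~Neumann and H.~Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.} 24 (1949), 247--254.

\bibitem[Kap99]{Kap} I.~Kapovich. A non-quasiconvexity embedding theorem for hyperbolic groups. \emph{Math. Proc. Cambridge Philos. Soc.} 127 (1999), 461--486.

\bibitem[Ker74]{Ker} W.~Kerby. \emph{On infinite sharply multiply transitive groups}. Vandenhoeck \& Ruprecht, Göttingen, 1974.

\bibitem[Osi06a]{Osi06a} D.~Osin. Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems. \emph{Mem. Amer. Math. Soc.} 179 (2006), no.~843.

\bibitem[Osi06b]{Osi06b} D.~Osin. Elementary subgroups of relatively hyperbolic groups and bounded generation. \emph{Internat. J. Algebra Comput.} 16 (2006), 99--118.

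\bibitem[Osi07]{Osi07} D.~Osin. Peripheral fillings of relatively hyperbolic groups. \emph{Invent. Math.} 167 (2007), 295--326.

\bibitem[Osi10]{Osi10} D.~Osin. Small cancellations over relatively hyperbolic groups and embedding theorems. \emph{Ann. of Math.} 172 (2010), 1--39.

\bibitem[RST17]{RST} E.~Rips, Y.~Segev and K.~Tent. A sharply 2-transitive group without a non-trivial abelian normal subgroup. \emph{J. Eur. Math. Soc.} 19 (2017), 2895--2910.

\bibitem[RT19]{RT} E.~Rips and K.~Tent. Sharply 2-transitive groups of characteristic 0. \emph{J. Reine Angew. Math.} 750 (2019), 227--238.

\bibitem[Ten26]{Ten} K.~Tent. From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the Burnside problem. arXiv:2606.18207.

\bibitem[Zas35]{Zas} H.~Zassenhaus. Über endliche Fastkörper. \emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935), 187--220.

\end{thebibliography}

\end{document}
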